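\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Ps}{P_{surv}}

\title{Optimal non-local initial conditions\\ for the Quantum Walk on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the survival probability of a quantum walk on the line can be made to decay by choosing a non-local initial state. For the Hadamard walk, the fastest decay available on the sites $[-k,k]$ is $t^{-\gamma}$ with $\gamma=2\lfloor (k+1)/2\rfloor+1$, so the known $t^{-3}$ law is the first of an unbounded sequence. We solve the same problem for position-dependent coins that are periodic, almost periodic or drawn from any stationary process. Enhanced decay is possible if and only if the walk is finite-gap. With $2g$ spectral bands the optimal exponent is $2\lfloor (k+g)/2g\rfloor+1$, and we find all the states that attain it. For the Hadamard walk, the asymptotic entanglement of optimal states can be maximal or arbitrarily small.
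\end{abstract}

\section{Introduction}

The quantum walk is the unitary counterpart of the random walk \cite{ADZ}. Much of its algorithmic interest comes from the speed with which interference carries the walker away from its starting point \cite{Kempe}. On the line, the Hilbert space has the orthonormal basis $\ket{x,R},\ket{x,L}$, where $x\in\mathbb Z$ is the position and $R,L$ label the coin. One step, $\ket{\Psi(t+1)}=U\ket{\Psi(t)}$, is given by
\begin{equation}\label{U}
\begin{aligned}
U\ket{x,R}&=a_x\ket{x+1,R}+c_x\ket{x-1,L},\\
U\ket{x,L}&=b_x\ket{x+1,R}+d_x\ket{x-1,L},
\end{aligned}
\qquad
C_x=\begin{pmatrix}a_x&b_x\\ c_x&d_x\end{pmatrix}\in U(2).
\end{equation}
The Hadamard walk has $a_x=b_x=c_x=-d_x=1/\sqrt2$. We write $P_x(t)$ for the probability of finding the walker at $x$, and $T$ for the translation by one site to the right.

We call the sequence $(C_x)$ the \emph{medium}. Throughout, no coin is a perfect mirror ($a_x\ne0$ for all $x$) and at least one coin is not diagonal. The medium is \emph{recurrent} if there are two sequences of shifts $n$, one tending to $+\infty$ and one to $-\infty$, along which $C_{x+n}\to C_x$ for every $x$. Constant, periodic and almost periodic media are recurrent. By Poincar\'e's recurrence theorem, so is almost every realization of any stationary random sequence of coins.

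Abal, Donangelo, Romanelli and Siri \cite{Abal} found that a suitable superposition of two sites changes the decay of the survival probability of the Hadamard walk from $t^{-1}$ to $t^{-3}$. Chaves, Santos and Chagas \cite{Chaves} obtained the same two rates for continuous-time walks on a directed line. For wave packets in the continuum, Miyamoto \cite{Miyamoto} showed that zeros of the initial state at vanishing momentum produce higher powers. For an operator with infinitely many gaps, the subcritical almost Mathieu operator at Diophantine frequency, Wang and Zhou \cite{WZ} recently obtained the sharp $t^{-1/2}$ decay of return amplitudes. To our knowledge, neither the best rate for a given support nor the class of media that allow enhanced decay has been determined. In this work we determine both, for all recurrent media.

\section{Survival Probability}

For an integer $s\ge0$, the survival probability is
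\begin{equation}
\Ps(t)=\sum_{x=-s}^{s}P_x(t).
\end{equation}
Let $\mathbf H_k$ be the space of states supported on $[-k,k]$ and let $\mathbf F=\bigcup_k\mathbf H_k$. For nonzero $\Psi\in\mathbf F$, let $\deg\Psi$ be the least $k$ with $\Psi\in\mathbf H_k$. Normalization plays no role in the decay rates and will be ignored. We say that $\Psi$ has \emph{decay exponent} $\gamma$ if, for some fixed $N$,
\begin{equation}\label{exponent}
\sum_{n=0}^{N-1}\Ps(t+n)\asymp t^{-\gamma}\qquad(t\to\infty).
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants. The short sum removes oscillations. We call the decay \emph{enhanced} if $\sum_t\Ps(t)<\infty$, which includes every power law faster than $t^{-1}$.

The walk is \emph{finite-gap} if the spectrum of $U$ is a finite union of disjoint closed proper arcs of positive length, called bands, and the absolutely continuous spectral density is positive almost everywhere on them. Conjugation by $(-1)^x$ turns $U$ into $-U$, so the number of bands is even. We denote it by $2g$.

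\begin{theorem}\label{main}
Let the medium be recurrent and fix $s\ge0$.
\begin{enumerate}
\item[(a)] If the walk is not finite-gap, then $\sum_t\Ps(t)=\infty$ for every nonzero $\Psi\in\mathbf F$.
\item[(b)] If the walk is finite-gap with $2g$ bands, every nonzero $\Psi\in\mathbf F$ has an odd decay exponent $\gamma(\Psi)$, independent of $s$. In \eqref{exponent} one can take $N=4g$, and also $N=1$ if $s\ge2g$. There is an injective linear operator $K$ on $\mathbf F$ that commutes with $U$, satisfies $\deg K\Psi=\deg\Psi+g$, and has the property
\begin{equation}\label{range}
\gamma(\Psi)\ge2j+1\iff\Psi\in K^{2j-1}\mathbf F\qquad(j=1,2,\dots).
\end{equation}
\item[(c)] In case (b), the exponents that occur on $[-k,k]$ are exactly the odd numbers from $1$ to
\begin{equation}\label{opt}
\gamma_{\max}(k)=2\left\lfloor\frac{k+g}{2g}\right\rfloor+1 .
\end{equation}
For $j\ge1$, the states on $[-k,k]$ with exponent at least $2j+1$ are the nonzero elements of $K^{2j-1}\mathbf H_{k-(2j-1)g}$, and there are none if $k<(2j-1)g$.
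\end{enumerate}
\end{theorem}

Part (a) applies, for instance, whenever the spectrum has infinitely many gaps, however small they are and even if the walk is ballistic. Some hypothesis on the medium is necessary: with one Hadamard coin among identity coins, every state in $\mathbf F$ leaves $[-s,s]$ in finite time.

The derivation uses the description of quantum walks by Schur functions \cite{CGMV,BGVW} and the version of Remling's theorem \cite{Remling} due to Breuer, Ryckman and Zinchenko \cite{BRZ}. The idea of squaring a Cauchy transform, used for part (a), appears in uniqueness theorems for reflectionless measures \cite{TV,MPV}. The operator $K$ is a commuting partner of $U$ of the kind introduced by Burchnall and Chaundy \cite{BC}.

\subsection{Generating function}

Put $V=U^{-1}$, $e_1=\ket{0,R}$ and $e_2=\ket{-1,L}$. From \eqref{U},
\begin{equation}\label{V}
V\ket{x+1,R}=\bar a_x\ket{x,R}+\bar b_x\ket{x,L},\qquad
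V\ket{x-1,L}=\bar c_x\ket{x,R}+\bar d_x\ket{x,L}.
\end{equation}
Since $|d_x|=|a_x|\neq0$, the vectors $e_1$ and $Ve_2$ span $\mathbf H_0$. The space $U\mathbf H_k$ contains $\ket{k+1,R}$ and $\ket{-k-1,L}$. Modulo these two vectors, $V\ket{k,L}$ and $V\ket{-k,R}$ are nonzero multiples of $\ket{k+1,L}$ and $\ket{-k-1,R}$. Hence $\mathbf H_{k+1}=\mathbf H_k+U\mathbf H_k+V\mathbf H_k$. Induction and a count of dimensions show that
\begin{equation}\label{basis}
\{V^ne_1,\;V^{n+1}e_2:\ |n|\le k\}\quad\text{is a basis of }\mathbf H_k .
\end{equation}
Every $\Psi\in\mathbf F$ can therefore be written uniquely as
\[
\Psi=v_1(V)e_1+v_2(V)e_2,
\]
where $v=(v_1,v_2)^{\mathsf T}$ is a column of Laurent polynomials in $z$. The number $\deg\Psi$ is the largest $|n|$ for which $z^n$ occurs in $v_1$ or in $z^{-1}v_2$.

For $|z|<1$, define the $2\times2$ matrix
\begin{equation}
F_{il}(z)=\langle e_i|(V+z)(V-z)^{-1}|e_l\rangle=\delta_{il}+2\sum_{t\ge1}z^t\langle e_i|U^t|e_l\rangle ,
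\end{equation}
and write $y=Fv=\sum_t y(t)z^t$. For large $t$ we have $\langle e_i|U^t|\Psi\rangle=\frac12y_i(t)$. Using the basis \eqref{basis} of $\mathbf H_s$, we obtain for large $t$
\begin{equation}\label{Py}
\Ps(t)\asymp\sum_{|n|\le s}\Big(|y_1(t+n)|^2+|y_2(t+n+1)|^2\Big).
\end{equation}
In particular, enhanced decay does not depend on $s$.

Let $\Pi$ project onto $e_1,e_2$, and let $A(z)=\sum_{t\ge1}z^t\,\Pi U[(1-\Pi)U]^{t-1}\Pi$ be the generating function of first returns to this pair. Splitting paths at their returns gives $\sum_{t\ge0}z^t\Pi U^t\Pi=(1-A)^{-1}$. A path that starts at $e_1$ must pass through $e_2$ before it can come back to $e_1$, and conversely. So $A$ is off-diagonal, and
\begin{equation}\label{F}
A=\begin{pmatrix}0&r_-\\ r_+&0\end{pmatrix},\qquad
F=\frac{1+A}{1-A}=\frac1{1-r_+r_-}\begin{pmatrix}1+r_+r_-&2r_-\\ 2r_+&1+r_+r_-\end{pmatrix}.
\end{equation}
Here $r_+=c_0z+\cdots$ and $r_-=b_{-1}z+\cdots$ are the reflection amplitudes of the two half-lines. With $Z=\mathrm{diag}(1,-1)$, eq.~\eqref{F} gives
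\begin{equation}\label{inv}
\det F=1,\qquad FZF=Z .
\end{equation}

We call two walks \emph{equivalent} if they are conjugate by a diagonal unitary $\ket{x,R}\mapsto p_x\ket{x,R}$, $\ket{x,L}\mapsto q_x\ket{x,L}$. Such a map preserves supports and probabilities. The choice
\[
p_0=q_{-1}=1,\qquad p_{x+1}=p_x|a_x|/a_x,\qquad q_x=q_{x-1}d_x/|d_x|
\]
leaves $F$ unchanged and turns the coins into
\begin{equation}\label{normal}
\begin{pmatrix}\rho_x&-\bar\alpha_x\\ \alpha_x&\rho_x\end{pmatrix},\qquad
\alpha_x=c_xq_{x-1}/p_x,\qquad\rho_x=\sqrt{1-|\alpha_x|^2}>0.
\end{equation}
Let $r_+^{(x)}$ be the generating function of first arrivals at $\ket{x-1,L}$ from $\ket{x,R}$ for these coins. Summing over the excursions to the right of $x$ gives
\begin{equation}\label{schur}
r^{(x)}_+=z\alpha_x+\frac{z^2\rho_x^2\,r_+^{(x+1)}}{1+z\bar\alpha_xr_+^{(x+1)}}
=z\,\frac{\alpha_x+zr_+^{(x+1)}}{1+\bar\alpha_xzr_+^{(x+1)}} .
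\end{equation}
This is Schur's algorithm \cite{Simon}. The same recursion holds on the left, with $-\bar\alpha_x$ in place of $\alpha_x$. Let $f(w;\alpha_0,\alpha_1,\dots)$ denote the Schur function with the indicated parameters, which is analytic and bounded by $1$ in the unit disc. Then
\begin{equation}\label{r}
r_+(z)=zf(z^2;\alpha_0,\alpha_1,\dots),\qquad
r_-(z)=zf(z^2;-\bar\alpha_{-1},-\bar\alpha_{-2},\dots).
\end{equation}

\subsection{Boundary values}

By \eqref{basis}, the pair $e_1,e_2$ is cyclic. So the spectrum $\Sigma$ of $V$ is the support of the measure represented by $F_{11}=F_{22}$. Its absolutely continuous density is $\mathrm{Re}\,F_{11}=(1-|r_+r_-|^2)/|1-r_+r_-|^2$. Up to a null set, this is positive exactly on
\[
E=\{z:\ |z|=1,\ |r_+(z)r_-(z)|<1\}.
\]
We use the following published result.

\medskip\noindent
\textbf{Theorem} (Breuer, Ryckman and Zinchenko \cite{BRZ}).
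\emph{Let $|\alpha_x|<1$. Suppose that $\alpha_{x+n}\to\beta_x$, with $|\beta_x|<1$, for all $x\in\mathbb Z$ along a sequence $n\to+\infty$. Then}
\[
wf(w;\beta_0,\beta_1,\dots)=\overline{f(w;-\bar\beta_{-1},-\bar\beta_{-2},\dots)}
\]
\emph{for almost every $w$ on the unit circle at which $|f(w;\alpha_0,\alpha_1,\dots)|<1$.}

\begin{lemma}\label{bv}
In a recurrent medium, $F$ is Hermitian and positive definite almost everywhere on $E$, and anti-Hermitian almost everywhere on the rest of the circle. The complement of $E$ has positive measure.
\end{lemma}

\begin{proof}
Take $n\to+\infty$ with $C_{x+n}\to C_x$, and pass to a subsequence on which $q_{n-1}/p_n\to\eta$. By \eqref{normal}, $\alpha_{x+n}\to\eta\alpha_x$ for all $x$. Replacing $\alpha$ by $\eta\alpha$ multiplies $r_+$ by $\eta$ and $r_-$ by $\bar\eta$. The quoted theorem and \eqref{r} therefore give $r_+=\overline{r_-}$ almost everywhere on $\{|r_+|<1\}$. The same argument for the reversed sequence $(-\bar\alpha_{-1-x})$, using the shifts that tend to $-\infty$, gives this identity on $\{|r_-|<1\}$.

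Thus $A$ is a Hermitian strict contraction on $E$, and $F$ is positive definite there. Off $E$ we have $|r_\pm|=1$, so $A$ is unitary and $F$ is anti-Hermitian. Note that $1-r_+r_-\neq0$ almost everywhere, because it is a nonzero bounded analytic function.

If $E$ had full measure, the bounded analytic functions $r_\pm$ would be conjugate on the whole circle. They would then be constant, and hence zero. All the $\alpha_x$ would vanish and every coin would be diagonal, which we have excluded.
\end{proof}

\subsection{Enhanced decay requires finitely many bands}

We prove part (a). Suppose that some nonzero $\Psi\in\mathbf F$ has enhanced decay. We must show that the walk is finite-gap.

Taking $s=\deg\Psi$ shows that $\langle\Psi|U^t|\Psi\rangle$ is square summable. So the spectral measure of $\Psi$ is absolutely continuous, and $E$ has positive measure.

Let $H^p$ be the Hardy space of the disc and put $\mathcal M^p=\bigcup_{n\ge0}z^{-n}H^p$. We need two classical facts \cite{Duren}. An analytic function with positive real part belongs to $H^{1/2}$, so by polarization the entries of $F$ do too. An $H^{1/2}$ function with boundary values in $L^2$ belongs to $H^2$.

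By \eqref{Py}, the entries of $y=Fv$ are in $\mathcal M^2$. Define
\[
v^\dagger(z)=\overline{v(1/\bar z)}^{\,\mathsf T},\qquad\tilde y=v^\dagger F,\qquad h=v^\dagger Fv .
\]
Let $\epsilon=1$ on $E$ and $\epsilon=-1$ on the rest of the circle. Lemma~\ref{bv} says that $F^*=\epsilon F$, so almost everywhere on the circle
\begin{equation}\label{sign}
\bar y_i=\epsilon\tilde y_i,\qquad\bar h=\epsilon h .
\end{equation}
The functions $\tilde y_i\in\mathcal M^{1/2}$ thus have boundary values in $L^2$, and so belong to $\mathcal M^2$. Also $h=v^\dagger y\in\mathcal M^2$.

The sign $\epsilon$, about which we know nothing so far, cancels in products:
\[
\overline{hy_i}=h\tilde y_i .
\]
Both $hy_i$ and its complex conjugate are therefore boundary values of functions in $\mathcal M^1$. It follows that $hy_i$ has only finitely many nonzero Fourier coefficients. Hence
\begin{equation}\label{laurent}
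w:=hy\qquad\text{and}\qquad\Phi:=h^2=v^\dagger w
\end{equation}
are Laurent polynomials, the first with vector values.

By Lemma~\ref{bv}, $h>0$ almost everywhere on $E$, and $h$ is imaginary elsewhere. So $\Phi\not\equiv0$, and $E$ agrees up to a null set with
\[
\Sigma_0=\overline{\{z:\ |z|=1,\ \Phi(z)>0\}} .
\]
This is a finite union of arcs contained in $\Sigma$. By Lemma~\ref{bv} it is not the whole circle, so $\Phi<0$ on some arc.

It remains to show that there is no spectrum outside $\Sigma_0$. First, $\det[v,Zw]\not\equiv0$. Otherwise $ZFv$ would be a scalar multiple of $v$, and the multiple would be $\pm1$ by \eqref{inv}. Then $h=\pm v^\dagger Zv$ would be real on the circle, which contradicts $\Phi<0$ on an arc. Next, \eqref{inv} and \eqref{laurent} give $hFv=w$ and $hFZw=\Phi Zv$. Therefore
\[
hF=[\,w,\ \Phi Zv\,]\,[\,v,\ Zw\,]^{-1}
\]
is a rational matrix. Since $h^2=\Phi$, the function $F$ continues analytically across the circle except at finitely many points. Outside $\Sigma_0$ its Hermitian part vanishes, so $\Sigma\setminus\Sigma_0$ is a finite set.

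A point of this set would give an isolated eigenvalue $\lambda$ of $U$. Its multiplicity would be at most two, because $e_1,e_2$ are cyclic. Let $\phi$ be a unit eigenvector. Along a recurrence sequence, $T^{-n}UT^n\to U$ strongly. So $\|(U-\lambda)T^n\phi\|\to0$, while $T^n\phi\to0$ weakly. This places $\lambda$ in the essential spectrum, a contradiction. Thus $\Sigma=\Sigma_0$ and the walk is finite-gap. \qed

\subsection{Decay rates for finitely many bands}

We prove parts (b) and (c). Let $\zeta_1,\dots,\zeta_{4g}$ be the endpoints of the arcs of $\Sigma$, and put
\[
D(z)=\prod_{l=1}^{4g}(1-z/\zeta_l),\qquad B(z)=\sqrt{D(z)}\,F(z),\qquad\sqrt{D(0)}=1 .
\]
The polynomial $D$ is even, since $\Sigma=-\Sigma$. The next lemma is a standard fact of finite-gap theory, and we include its proof.

\begin{lemma}\label{poly}
The entries of $B$ are polynomials of degree at most $2g$. The diagonal entries are even and the off-diagonal entries are odd.
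\end{lemma}

\begin{proof}
For a constant unit vector $\chi\in\mathbb C^2$, the function $\psi=\chi^*F\chi$ has positive real part in the disc, and $\psi(0)=1$. By Lemma~\ref{bv}, $\arg\psi=0$ almost everywhere on $\Sigma$. In a gap,
\[
\psi(e^{i\theta})=i\int\cot\frac{\theta-\theta'}2\,d\mu(\theta'),
\]
where $\mu$ is a probability measure supported on $\Sigma$. So $\mathrm{Im}\,\psi$ decreases strictly across each gap. Hence $\arg\psi$ equals $\pi/2$ up to some point $\xi$ of the closed gap, and $-\pi/2$ after it.

On the circle, $\arg(1-z/\xi)$ has slope $1/2$ and a jump of $-\pi$ at $\xi$. It follows that the bounded harmonic function $\arg\big[\psi\sqrt D/\prod_\xi(1-z/\xi)\big]$ has constant boundary values. The function in brackets is therefore constant, and $\psi\sqrt D=\prod_\xi(1-z/\xi)$ has degree $2g$. Polarization gives the first claim. The parities follow from \eqref{F}, because $r_\pm$ are odd.
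\end{proof}

Define
\begin{equation}\label{K}
K(z)=z^{-g}ZB(z),
\end{equation}
and let $K$ act on $\mathbf F$ by $v\mapsto Kv$. It commutes with $U$, which acts as multiplication by $z^{-1}$. By \eqref{inv},
\begin{equation}\label{K2}
K^2=z^{-2g}D(z),
\end{equation}
so $K$ is injective.

In the coordinates $(v_1,z^{-1}v_2)$, the entries of $K$ are $K_{11}$, $zK_{12}$, $z^{-1}K_{21}$ and $K_{22}$. By Lemma~\ref{poly}, these contain only powers $z^n$ with $|n|\le g$. So $\deg K\Psi\le\deg\Psi+g$. The scalar \eqref{K2} contains both $z^{2g}$ and $z^{-2g}$, so $\deg K^2\Psi=\deg\Psi+2g$. These two facts force $\deg K\Psi=\deg\Psi+g$.

Given $\Psi\neq0$, let $j\ge0$ be the largest integer such that $D^j$ divides both components of $Kv$. Then
\[
y=Fv=z^gD^{-1/2}ZKv=D^{\,j-1/2}\,\omega ,
\]
where $\omega$ is a column of Laurent polynomials not divisible by $D$. The zeros of $D$ are simple, so $\omega(\zeta_l)\neq0$ for at least one $l$. Darboux's asymptotic formula for coefficients \cite[Ch.~VI]{FS} gives
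\begin{equation}\label{darboux}
y(t)=t^{-j-1/2}\Big[\sum_{l=1}^{4g}\kappa_l\,\zeta_l^{-t}+O(t^{-1})\Big],\qquad
\kappa_l=\frac{\omega(\zeta_l)}{\Gamma(\frac12-j)}\prod_{m\ne l}(1-\zeta_l/\zeta_m)^{j-1/2}.
\end{equation}
The vectors $\kappa_l$ are not all zero. The $\zeta_l$ are distinct, so the Vandermonde matrix $(\zeta_l^{-n})_{0\le n<4g}$ is invertible. Consequently, for each component $i$, the sum of $|\sum_l\kappa_{l,i}\zeta_l^{-t}|^2$ over any $4g$ consecutive times is at least a fixed positive multiple of $\sum_l|\kappa_{l,i}|^2$.

With \eqref{Py}, this proves \eqref{exponent} for $\gamma=2j+1$ and $N=4g$. If $s\ge2g$, the sum in \eqref{Py} already covers $4g$ consecutive times, so $N=1$ suffices.

For any $j\ge1$, eq.~\eqref{K2} shows that $D^j$ divides $Kv$ if and only if $K\Psi\in K^{2j}\mathbf F$. Since $K$ is injective, this means $\Psi\in K^{2j-1}\mathbf F$. This proves \eqref{range} and completes part (b).

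Since $K$ raises the degree by exactly $g$, we have
\[
\mathbf H_k\cap K^{2j-1}\mathbf F=K^{2j-1}\mathbf H_{k-(2j-1)g},
\]
which is nonzero exactly when $(2j-1)g\le k$. The largest such $j$ gives \eqref{opt}. For nonzero $\phi\in\mathbf H_0$, the degree of $\phi$ is too small for it to lie in $K\mathbf F$. So $\phi$ has exponent $1$, and $K^{2j-1}\phi$ has exponent exactly $2j+1$. This proves part (c). \qed

\subsection{Particular cases}

When $g=1$, Lemma~\ref{poly} and \eqref{F} give
\begin{equation}\label{B1}
B=\begin{pmatrix}1+uz^2&2b_{-1}z\\ 2c_0z&1+uz^2\end{pmatrix},\qquad\det B=D,
\end{equation}
for some constant $u$.

\begin{corollary}\label{const}
For a constant coin with entries $a,b,c,d$, one has $g=1$ and $K=aT-dT^{-1}$. For the Hadamard walk and any coin state $\chi$, the binomial state
\begin{equation}\label{binom}
\Psi_k=\sum_{n=0}^k\binom kn\ket{k-2n}\otimes\chi
\end{equation}
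has exponent $2\lfloor(k+1)/2\rfloor+1$, the largest possible on $[-k,k]$. For odd $k$, no other state attains it.
\end{corollary}

\begin{proof}
Let $\Delta=ad-bc$. At momentum $\theta$, the eigenvalues of $U$ satisfy $\lambda+\Delta/\lambda=ae^{-i\theta}+de^{i\theta}$. They sweep out two absolutely continuous bands whose endpoints satisfy $(\lambda+\Delta/\lambda)^2=4ad$. So $g=1$ and $D=(1+\Delta z^2)^2-4adz^2$. Comparing the coefficients of $z^2$ in $\det B=D$ gives $u=-\Delta$. By \eqref{K},
\[
Ke_1=(U-\Delta V)e_1-2ce_2,\qquad Ke_2=2be_1-(U-\Delta V)e_2 .
\]
Insert \eqref{U} and \eqref{V}, and use $\Delta\bar a=d$ and $\Delta\bar b=-c$. The result is $Ke_i=(aT-dT^{-1})e_i$ for $i=1,2$. Both operators commute with $U$, so they agree on $\mathbf F$.

For the Hadamard coin, $K=(T+T^{-1})/\sqrt2$, and $\Psi_k$ is proportional to $K^k(\ket0\otimes\chi)$. Now apply Theorem~\ref{main}.
\end{proof}

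The case $k=1$ is the $t^{-3}$ law of \cite{Abal}, now for every coin state. The next rate, $t^{-5}$, first appears for the position profile $\ket{-3}+3\ket{-1}+3\ket1+\ket3$. The two-site profiles $\ket{-k}\pm\ket k$ of \cite{Abal} never do better than $t^{-3}$, because $T^{-k}\pm T^k$ has only simple zeros.

Periodic media are finite-gap by Floquet theory \cite[Ch.~11]{Simon}, and every value of $g$ occurs. To see this, place Hadamard coins at the multiples of $p$ and identity coins elsewhere. Each passage between Hadamard coins now takes $p$ steps, so $F_{11}(z)$ is replaced by $F_{11}(z^p)$ and $g=p$.

\begin{corollary}\label{rigid}
For every $k$, no recurrent medium gives a larger exponent on $[-k,k]$ than a constant coin. In a recurrent medium, some state on $[-1,1]$ has enhanced decay if and only if the walk is equivalent to one with a constant coin.
\end{corollary}

\begin{proof}
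The exponent \eqref{opt} is nonincreasing in $g$. By Theorem~\ref{main}, enhanced decay occurs on $[-1,1]$ exactly when the walk is finite-gap with $g=1$. It remains to show that $g=1$ forces equivalence to a constant coin. This is essentially the Borg-type theorem of Gesztesy and Zinchenko \cite{GZ}, and it follows quickly from \eqref{B1}.

Write \eqref{B1} at each bond $(x-1,x)$, with entries $u_x$, $b_{x-1}$ and $c_x$. The number $u_x^2$ is the leading coefficient of $D$, so $|u_x|=1$ and $u_x=\pm u_0$. On $E$, the ratio $(1+u_xz^2)/(1+u_0z^2)$ is positive by Lemma~\ref{bv}. This excludes $u_x=-u_0$, for which the ratio is imaginary.

Since $F$ is Hermitian on $E$, we then get $b_{x-1}=u_0\bar c_x$. In the form \eqref{normal} this reads $\alpha_x=\Delta\alpha_{x-1}$ with $\Delta=-u_0$. The constant coin with $a=\rho_0$, $b=-\Delta\bar\alpha_0$, $c=\alpha_0$ and $d=\Delta\rho_0$ has the same normal form.
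\end{proof}

Finally, the divergence in part (a) can be arbitrarily slow, so that conclusion cannot be improved to a rate. Let $\varphi(N)=O(\log N)$ be positive, nondecreasing and unbounded. Take positive integers with $\ell_{m+1}\ge10\ell_m$. Place Hadamard coins at all finite sums $\sum_{m\ge0}\varepsilon_m\ell_m$ with $\varepsilon_m\in\{0,\pm1\}$, and identity coins elsewhere. The shifts $\pm\ell_n$ show that this medium is recurrent.

Fix $\Psi\in\mathbf F$ and let $n$ be large. Up to time $\ell_n/2$, the walker meets only the $3^n$ Hadamard coins built from $\ell_0,\dots,\ell_{n-1}$, so we may remove the others. Then \eqref{schur} gives $\operatorname{artanh}|r_\pm|\le3^n\operatorname{artanh}(1/\sqrt2)$ in the disc. Hence $\|F\|\le M_n$, where $M_n$ does not depend on the $\ell_m$. Parseval's identity and \eqref{Py} give $\sum_{t\le\ell_n/2}\Ps(t)=O(M_n^2)$.

Choosing $\ell_n$ so large that $\varphi(\ell_n/2)\ge nM_{n+1}^2$, we obtain $\sum_{t\le N}\Ps(t)=o(\varphi(N))$. This walk is not finite-gap, since by Theorem~\ref{main} the sum would otherwise grow like $\log N$ for a state in $\mathbf H_0$.

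\section{Conclusions}

In a recurrent medium, the best decay that a non-local initial state can produce is fixed by two integers: the radius $k$ of its support and the number $2g$ of bands. The $t^{-3}$ law requires radius $g$, and each further factor $t^{-2}$ requires the radius to grow by $2g$. If the walk is not finite-gap, no finitely supported state has a summable survival probability. The effect found in \cite{Abal} on the sites $\pm1$ therefore characterizes the homogeneous walks among all recurrent media, up to equivalence.

The authors of \cite{Abal} also suggested that enhanced decay might be tied to full asymptotic entanglement between coin and position. The states \eqref{binom} test this suggestion. We use the momentum-space method of \cite{AbalEnt}; the dependence of the entanglement on delocalized initial states is also studied in \cite{Orthey}.

At momentum $\theta$, the Hadamard walk rotates the Bloch vector of the coin about the axis
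\[
\mathbf n(\theta)=\frac{(\cos\theta,\sin\theta,\cos\theta)}{\sqrt{1+\cos^2\theta}},
\]
through an angle that is analytic in $\theta$ and not constant. By the Riemann--Lebesgue lemma, only the component along $\mathbf n$ survives integration over $\theta$ as $t\to\infty$. The momentum density of $\Psi_k$ is proportional to $\cos^{2k}\theta$. Let $\chi$ have a Bloch vector $\mathbf b$ in the $xz$ plane, and put $\mathbf m=(1,0,1)/\sqrt2$. Terms odd in $\theta$ drop out, and the Bloch vector of the reduced coin state tends to
\begin{equation}
\lambda_k\,(\mathbf b\cdot\mathbf m)\,\mathbf m,\qquad
\lambda_k=\frac{\int_0^{2\pi}2\cos^{2k+2}\theta\,(1+\cos^2\theta)^{-1}\,d\theta}{\int_0^{2\pi}\cos^{2k}\theta\,d\theta}.
\end{equation}
As $\chi$ varies, the length of this vector takes every value in $[0,\lambda_k]$, while the decay exponent stays optimal. The weight $\cos^{2k}\theta$ concentrates at $\cos^2\theta=1$, so $\lambda_k\to1$.

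For $k=0$ and $\mathbf b\perp\mathbf m$, the entanglement is maximal and the decay is $t^{-1}$. For $k=1$ we have $\lambda_1=2\sqrt2-2$, so the $t^{-3}$ law occurs with entropies from $1$ down to about $0.42$. This is below the value $0.661$ that accompanies normal decay in \cite{Abal}. For large $k$, arbitrarily fast power laws occur with arbitrarily small entanglement. Thus neither enhanced decay nor full asymptotic entanglement implies the other.

\end{document}
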